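\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textsl{Proof:} }
\newcommand{\qed}{\hskip2ex\vrule height6pt width4pt depth0pt\medskip}

\begin{document}

\title{Complex-Distance Potentials and Sharp Strichartz Inequalities in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Newtonian potential of $\R^{n+1}$, continued to complex values of its last coordinate, is a smooth spherical wave in $n$ space dimensions. Foschi's conjecture asserts that this wave maximizes the conformally invariant Strichartz inequality. We prove the conjecture for radial waves when $n$ is sufficiently large: for half waves in all such dimensions, and for the full wave equation in the odd ones. We also show that Foschi's constant is sharp for \textsl{arbitrary} half waves, with no symmetry assumed, if the exponent $2+4/(n-1)$ is kept in time and radius and lowered to $2+2/n$ in the angles. The complex-distance potentials are the only maximizers. The proof reduces the problem to a Klein--Gordon equation of large mass in two variables, where the inequality becomes the entropic uncertainty principle in the limit.
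\end{abstract}

\section{Motivation and Background}

A free wave cannot stay localized, and the more sharply it is focused at one instant, the faster it disperses. It is natural to ask which waves make the best of this constraint. Complex spacetime supplies a candidate. Kaiser \cite{K00} continued the Euclidean distance and the Newtonian potential holomorphically, and showed that the source of the continued potential propagates solutions of the wave equation. Away from that source the potential is itself a wave. Up to a constant it is
\begin{equation}\label{phi}
\phi_{s,t_0}(\mathbf x,t)=\gamma^{1-n},\qquad
\gamma=\sqrt{r^2+(s-i(t-t_0))^2},\qquad \re\gamma>0,
\end{equation}
where $\mathbf x\in\R^n$, $r=|\mathbf x|$, $s>0$ and $t_0\in\R$. Such waves serve as the elementary localized objects in the theory of physical wavelets \cite{K94}. Our question is whether they are the \textsl{most} concentrated of all waves.

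There is a conformally invariant way to measure concentration. Put
\[
\nu=\frac{n-1}2,\qquad p=2+\frac2\nu=\frac{2(n+1)}{n-1},\qquad
\|f\|^2=\int_{\R^n}\bar f\,\sqrt{-\Delta}\,f\,d\mathbf x .
\]
Strichartz \cite{S77} proved that a \textsl{half wave} $u=e^{it\sqrt{-\Delta}}f$ satisfies $\|u\|_{L^p(\R^{n+1})}\le C\|f\|$. For the waves \eqref{phi}, the ratio of the two norms is
\begin{equation}\label{Sn}
S_n=(\pi\omega_{n+1})^{1/p}(\nu\omega_{n+1})^{-1/2},
\end{equation}
where $\omega_n$ is the area of the unit sphere in $\R^n$. Foschi \cite{F07} proved that $S_n$ is the best constant for $n=2,3$. His conjecture, in its form for half waves \cite{GN22,NOST}, is that this holds for every $n$.

Let $d\sigma$ be the normalized measure on the unit sphere of $\R^n$, and define
\[
\|u\|_{p,q}^p=\omega_n\int_\R\int_0^\infty
\Big(\int|u(r\sigma,t)|^q\,d\sigma\Big)^{p/q}r^{n-1}\,dr\,dt .
\]
This is the Strichartz norm if $q=p$, and also for every $q$ if $u$ is radial. Our main result, Theorem \ref{T:half}, is that for all sufficiently large $n$ and all $f$,
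\begin{equation}\label{main}
\big\|e^{it\sqrt{-\Delta}}f\big\|_{p,q}\le S_n\|f\|,\qquad 2\le q\le 2+\frac2n,
\end{equation}
with equality only for multiples of the potentials \eqref{phi}. In particular, \textsl{Foschi's conjecture holds for radial waves in all high dimensions}. Theorem \ref{T:full} is the corresponding result for the full wave equation.

We do not prove the whole conjecture, which is \eqref{main} with $q=p$. For $q>p$ the inequality is false, as a spatial translate of \eqref{phi} shows. Thus \eqref{main} covers asymptotically half of the possible interval $2\le q\le p$. Our argument uses compactness and gives no numerical threshold for $n$.

In Section \ref{S:coh} we separate variables. Each spherical harmonic gives a wave in two variables with a mass parameter $\mu\ge\nu$, and powers of the complex distance are the coherent states of this problem. In Section \ref{S:four} we compute the fourth moment of such a wave exactly. Section \ref{S:ent} treats the limiting problem $\mu=\infty$, $p=2$, which is a time average of the entropic uncertainty principle. In Section \ref{S:large} we pass from the limit to an exact inequality for large finite $\mu$. The point is that the fourth moment bounds the entropy with an error less than $\log(4/3)$, which is small enough to keep a nearly extremal wave from spreading or splitting. Section \ref{S:waves} reassembles the harmonics.

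The results for $n=2,3$ \cite{F07,C09} use the fact that $p$ is then an even integer. In every dimension, maximizers exist by work of Ramos \cite{R12}, and Gon\c calves and Negro \cite{GN22} proved that the waves \eqref{phi} are \textsl{local} maximizers. For the full wave equation they proved the same in odd dimensions; in even dimensions the conjecture is false \cite{N23}. We know of no earlier global result in high dimensions, even for radial data. Sharp radial--angular inequalities with angular exponent $2$ have been obtained for Fourier extension from the sphere by Carneiro, Oliveira e Silva and Sousa \cite{COS19} and by Xu \cite{X26}. There each harmonic contributes a single Bessel function, whereas here it contributes a variational problem in infinitely many unknowns. Our use of the conformal cylinder follows \cite{N23,GN22}, and the combination of compactness with a second variation follows Bianchi and Egnell \cite{BE91}. Both steps must here be uniform in the dimension.

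\section{Complex Distance and Coherent States}\label{S:coh}

Fix a real number $\mu\ge2$. Let $\cH_\mu$ consist of the functions
\begin{equation}\label{hankel}
U(t,r)=\int_0^\infty g(\xi)\,e^{it\xi}\sqrt{r\xi}\,J_{\mu-1/2}(r\xi)\,d\xi,\qquad
[g]^2\equiv\int_0^\infty\xi\,|g|^2\,d\xi<\infty .
\end{equation}
These are the positive-frequency solutions of $U_{tt}=U_{rr}-\mu(\mu-1)r^{-2}U$. Plancherel's theorem in $t$ and the integral $\int_0^\infty J_a(y)^2\,dy/y=1/(2a)$ give
\begin{equation}\label{iso}
\int_\R\int_0^\infty|U|^2\,\frac{dr\,dt}{r^2}=\frac{2\pi}{2\mu-1}\,[g]^2 .
\end{equation}
(The Bessel formulas we use are in \cite{W44}.) The profiles $g=\xi^{\mu-1}e^{-(s+it_0)\xi}$ span a dense subspace, by uniqueness of the Laplace transform. They produce multiples of the \textsl{coherent states}
\[
K_{s,t_0}=\big(2sr/\gamma^2\big)^\mu .
\]
The maps $U(t,r)\mapsto U(st+t_0,sr)$ preserve $\cH_\mu$ and the measure $dr\,dt/r^2$, and permute these states transitively.

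Introduce coordinates by $t\pm r=\tan\frac{\tau\pm\theta}2$. The half-plane becomes the triangle $\theta>0$, $|\tau|+\theta<\pi$, and its measure becomes $d\tau\,d\theta/\sin^2\theta$. Put $\zeta_\pm=e^{i(\tau\pm\theta)}$ and $\eta=(1-s-it_0)/(1+s+it_0)$. Then $\eta$ ranges over the unit disk and, up to a constant of modulus one,
\begin{equation}\label{Kcyl}
K_{s,t_0}=\frac{(1-|\eta|^2)^\mu\,e^{i\mu\tau}\sin^\mu\theta}{(1-\eta\zeta_+)^\mu(1-\eta\zeta_-)^\mu}.
\end{equation}
This extends to the strip $0<\theta<\pi$, and is multiplied by $e^{i\pi\mu}$ under $(\tau,\theta)\mapsto(\tau+\pi,\pi-\theta)$. The triangle is a fundamental domain for that map, so we extend every $U\in\cH_\mu$ by the same rule. We work on the cylinder $0\le\tau<2\pi$, with
\[
x=\sqrt\mu\,\cot\theta\in\R,\qquad d\lambda=\frac{d\tau\,dx}{2\pi}.
\]
For a function of $|U|$, the integral over the half-plane is $\pi/\sqrt\mu$ times the integral with respect to $d\lambda$. The same holds for a function of $|\re U|$ if $\mu$ is an integer. Until Section \ref{S:waves}, the norm of $\cH_\mu$ is that of $L^2(d\lambda)$.

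Let $\cB_\mu$ be the space of holomorphic functions in the unit disk with
\[
\|F\|_\mu^2=\frac{2\mu-1}\pi\int|F|^2(1-|z|^2)^{2\mu-2}\,dA<\infty,
\qquad\text{so that}\quad \|z^k\|_\mu^2=\frac{k!}{(2\mu)_k}.
\]
Here $(a)_k=a(a+1)\cdots(a+k-1)$. Let $dm$ be the probability measure on $(-1,1)$ proportional to $(1-y^2)^{\mu-1}dy$, and define
\begin{equation}\label{T}
\cT F=N_\mu\,e^{i\mu\tau}\sin^\mu\theta\int F\big(e^{i\tau}(\cos\theta+iy\sin\theta)\big)\,dm(y),
\end{equation}
with $N_\mu>0$ chosen so that $\|\cT1\|=1$. By Laplace's integral for the Gegenbauer polynomials, the normalized monomials are sent to
\begin{equation}\label{Ek}
E_k=e^{i(\mu+k)\tau}h_k^\mu(x),\qquad
h_k^\mu=N_\mu\sqrt{\frac{k!}{(2\mu)_k}}\ \sin^\mu\theta\;C_k^\mu(\cos\theta).
\end{equation}
Their generating function gives
\begin{equation}\label{gen}
\cT\big[(1-\eta z)^{-2\mu}\big]=\frac{N_\mu\,e^{i\mu\tau}\sin^\mu\theta}{(1-\eta\zeta_+)^\mu(1-\eta\zeta_-)^\mu}.
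\end{equation}

The operators $L_-=\partial_z$ and $L_+=z^2\partial_z+2\mu z$ are mutually adjoint on polynomials in $\cB_\mu$. Their counterparts on the cylinder are the vector fields
\[
\cL_\pm=e^{\pm i\tau}(-i\cos\theta\,\partial_\tau\pm\sin\theta\,\partial_\theta),
\]
that is, $\cL_-=\partial_{\zeta_+}+\partial_{\zeta_-}$ and $\cL_+=\zeta_+^2\partial_{\zeta_+}+\zeta_-^2\partial_{\zeta_-}$. They have zero divergence for $d\lambda$, and $\overline{\cL_+}=-\cL_-$, so they too are formally adjoint. No boundary terms will occur, since we apply them only to functions that are $O(\sin^\mu\theta)$. On the two generating functions in \eqref{gen}, $L_+$ and $\cL_+$ both act as $\partial_\eta$, while $L_-$ and $\cL_-$ both act as $\eta^2\partial_\eta+2\mu\eta$. Hence
\begin{equation}\label{inter}
\cT L_\pm=\cL_\pm\cT .
\end{equation}

\begin{prop}\label{P:basis}
The map $\cT$ is unitary from $\cB_\mu$ onto $\cH_\mu$, and the $E_k$ form an orthonormal basis of $\cH_\mu$.
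\end{prop}

\pf The relation $L_-L_+^{k+1}1=(k+1)(2\mu+k)L_+^k1$ gives $\|L_+^k1\|_\mu^2=k!\,(2\mu)_k$. By \eqref{inter}, it gives the same value for $\|\cT L_+^k1\|^2$. The $E_k$ are orthogonal because their frequencies in $\tau$ differ. Thus $\cT$ is an isometry, and its range is $\cH_\mu$ by \eqref{Kcyl} and \eqref{gen}.\qed

For a unit vector $U=\cT F=\sum a_kE_k$, define its \textsl{coherence} by
\[
M(U)=\max_{s,t_0}\frac{|\langle U,K_{s,t_0}\rangle|}{\|K_{s,t_0}\|}
=\max_{|z|<1}\,(1-|z|^2)^\mu|F(z)| .
\]
The maximum exists because the last expression tends to zero at the circle, as one sees by approximating $F$ by polynomials. Note that $1-M(U)^2$ is the squared distance from $U$ to the multiples of coherent states.

A dilation and a translation in $t$ move the maximum to $z=0$, and then $F'(0)=0$. A translation in $\tau$ makes $F(0)$ positive. After these operations
\begin{equation}\label{centered}
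a_0=M(U)>0,\qquad a_1=0,
\end{equation}
and we call $U$ \textsl{centered}. Centering changes neither $M(U)$ nor the distribution of $|U|$. If $\mu$ is an integer, it also preserves the distribution of $|\re U|$.

\section{Computation of the Fourth Moment}\label{S:four}

We treat half waves and real waves together by writing
\[
Aw=w\quad\text{(the \textsl{complex case})},\qquad
Aw=\sqrt2\,\re w\quad\text{(the \textsl{real case})}.
\]
In the real case $\mu$ is always an integer. Then $\int U^2d\lambda=0$, so in both cases $\int|AU|^2d\lambda=\|U\|^2$. Put $\beta_\mu=\int|AE_0|^4d\lambda$.

We diagonalize the quartic integral on the lowest-weight vectors of a tensor square. This device is familiar from perturbation theory in anti-de Sitter space; see for instance \cite{FKPS}. For a related refinement of a quartic Strichartz inequality, see \cite{G19}.

\begin{prop}\label{P:four}
Every unit vector $U\in\cH_\mu$ satisfies
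\begin{equation}\label{four}
\int|AU|^4\,d\lambda\le\beta_\mu\,\min\Big\{1,\ \frac12+\frac{4\mu-1}{4\mu-2}\,M(U)^2\Big\}.
\end{equation}
\end{prop}

\pf By density, assume that $U=\cT F$ with $F$ a polynomial. Consider first the complex case. On polynomials in $\cB_\mu\otimes\cB_\mu$, let $L_\pm$ be the sum of the operators on the two factors. Define a linear map by $\cR(F_1\otimes F_2)=\cT F_1\cdot\cT F_2$. By Leibniz's rule, $\cR L_\pm=\cL_\pm\cR$. The polynomials $v_{j,k}=L_+^k(z_1-z_2)^j$ satisfy
\[
L_-v_{j,0}=0,\qquad L_-v_{j,k+1}=(k+1)(4\mu+2j+k)\,v_{j,k}.
\]
These relations and adjointness show that the $v_{j,k}$ are mutually orthogonal, and they determine $\|v_{j,k}\|/\|v_{j,0}\|$. Counting in each degree shows that the $v_{j,k}$ form a basis. The functions $\cR v_{j,k}$ obey the same relations. Therefore
\begin{equation}\label{diag}
\int|U|^4\,d\lambda=\sum_j c_j\,\|\Pi_j(F\otimes F)\|^2,\qquad
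c_j=\frac{\|\cR v_{j,0}\|^2}{\|v_{j,0}\|^2},
\end{equation}
where $\Pi_j$ projects onto the span of $v_{j,0},v_{j,1},\dots$.

Vandermonde's identity and \eqref{T} give
\[
\|v_{j,0}\|^2=\frac{j!\,(4\mu+j-1)_j}{(2\mu)_j^2},\qquad
|\cR v_{j,0}|=N_\mu^2\,d_j\sin^{2\mu+j}\theta,
\]
where $d_j=\iint(y_1-y_2)^j\,dm(y_1)\,dm(y_2)$. The Fourier transform of $m$ is ${}_0F_1(;\mu+\frac12;-\xi^2/4)$. By the formula for the square of a Bessel function, its square is ${}_1F_2(\mu;\mu+\frac12,2\mu;-\xi^2)$. Hence $d_j=0$ for odd $j$, and
\[
d_{2l}=\frac{(2l)!\,(\mu)_l}{l!\,(\mu+\frac12)_l\,(2\mu)_l}.
\]
Also, $\int\sin^{4\mu+4l}\theta\,dx\big/\int\sin^{4\mu}\theta\,dx=(2\mu-\frac12)_{2l}/(2\mu)_{2l}$. Using
\[
(2\mu)_{2l}=4^l(\mu)_l(\mu+\tfrac12)_l,\qquad
(4\mu+2l-1)_{2l}=4^l\,\frac{(2\mu-\frac12)_{2l}\,(2\mu)_{2l}}{(2\mu-\frac12)_l\,(2\mu)_l},
\]
we arrive at
\begin{equation}\label{cj}
\frac{c_{2l}}{c_0}=\frac{(2l)!}{4^l\,l!^2}\cdot
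\frac{(\mu)_l^2\,(2\mu-\frac12)_l}{(\mu+\frac12)_l^2\,(2\mu)_l}\le\frac12\qquad(l\ge1).
\end{equation}

Restriction to $z_1=z_2$ intertwines $L_+$ with the corresponding operator in $\cB_{2\mu}$. So it annihilates $v_{j,k}$ for $j\ge1$ and is isometric on the span of the $v_{0,k}$. Consequently
\[
\|\Pi_0(F\otimes F)\|^2=\|F^2\|_{2\mu}^2
=\frac{4\mu-1}\pi\int|F|^4(1-|z|^2)^{4\mu-2}dA\le\frac{4\mu-1}{2\mu-1}\,M(U)^2 .
\]
The left side is also at most $1$. By \eqref{diag} and \eqref{cj},
\[
\int|U|^4d\lambda\le\frac{c_0}2\big(1+\|\Pi_0(F\otimes F)\|^2\big),
\]
and since $c_0=\beta_\mu$, this proves the complex case.

In the real case, $(AU)^4=\frac32|U|^4+2\re(U^3\bar U)+\frac12\re U^4$. The last term has integral zero, since its frequencies are positive. For the middle term, note that $\langle U^3,E_k\rangle$ is a multiple of $\langle\cL_-^k(U^3),E_0\rangle$. The function $\cL_-^k(U^3)$ is a sum of products of three elements of $\cH_\mu$. Its frequencies are at least $3\mu$, so it is orthogonal to $E_0$. Thus $\int(AU)^4d\lambda=\frac32\int|U|^4d\lambda$, and the real case follows.\qed

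\section{Connection to the Uncertainty Principle}\label{S:ent}

For $\psi\in L^2(\R)\cap L^4(\R)$ put
\[
S(\psi)=\int|\psi|^2\log|\psi|^2\,dx\in[-\infty,\infty),
\]
and let $\hat\psi(\xi)=(2\pi)^{-1/2}\int\psi\,e^{-ix\xi}dx$. The entropic uncertainty principle \cite{H57,B75} states that $S(\psi)+S(\hat\psi)\le-\log\pi e$ for unit vectors. Equality was studied by \"Ozaydin and Przebinda \cite{OP04}. Our limit functions come with no information on decay, so we prove the version we need. The argument adapts Lieb's method of doubling the variables \cite{L90}.

We use the \textsl{ambiguity function}
\begin{align*}
\cX f(y,\xi)&=\frac1{\sqrt{2\pi}}\int f(x+\tfrac y2)\,\overline{f(x-\tfrac y2)}\,e^{-ix\xi}\,dx\\
&=\frac1{\sqrt{2\pi}}\int \hat f(\eta+\tfrac\xi2)\,\overline{\hat f(\eta-\tfrac\xi2)}\,e^{iy\eta}\,d\eta .
\end{align*}
It is continuous and satisfies Moyal's identity $\langle\cX f,\cX h\rangle=|\langle f,h\rangle|^2$ \cite{Fo89}. For a unit vector $\psi$, the function $P=|\cX\psi|^2$ is therefore a probability density in the plane. Its marginals are
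\[
P_1(y)=\int|\psi(x+\tfrac y2)\psi(x-\tfrac y2)|^2dx,\qquad
P_2(\xi)=\int|\hat\psi(\eta+\tfrac\xi2)\hat\psi(\eta-\tfrac\xi2)|^2d\eta .
\]

\begin{prop}\label{P:hirsch}
If $\|\psi\|_2=1$ and $\psi,\hat\psi\in L^4(\R)$, then
\[
S(\psi)+S(\hat\psi)+\log\pi e\le-\iint\big(\sqrt P-\sqrt{P_1P_2}\,\big)^2\,dy\,d\xi .
\]
\end{prop}

\pf We may assume that both entropies are finite. For $0<z<\frac12$, define $f,h\in L^2$ by $f=\psi|\psi|^z$ and $\hat h=\hat\psi|\hat\psi|^z$. Dominated convergence gives
\[
\langle f-\psi,\psi\rangle=\tfrac z2S(\psi)+o(z),\qquad\|f-\psi\|_2^2=o(z),
\]
and likewise for $\hat h$. Hence
\begin{equation}\label{fh}
|\langle f,h\rangle|^2=1+z\big(S(\psi)+S(\hat\psi)\big)+o(z).
\end{equation}
By the Babenko--Beckner theorem \cite{B75}, the norm of the Fourier transform from $L^{2/(1+z)}$ to $L^{2/(1-z)}$ is
\[
B=\frac{(\pi(1-z))^{(1-z)/4}}{(\pi(1+z))^{(1+z)/4}}=1-\frac z2\log\pi e+o(z).
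\]
Apply this to the first formula for $\cX f$ at fixed $y$, and to the second formula for $\cX h$ at fixed $\xi$. The results can be written as
\[
|\cX f|=B\rho_1^{(1-z)/2}P_1^z,\qquad|\cX h|=B\rho_2^{(1-z)/2}P_2^z,
\]
where $\rho_1,\rho_2\ge0$, $\int\rho_1\,d\xi\le P_1$ and $\int\rho_2\,dy\le P_2$. Put $\rho=\sqrt{\rho_1\rho_2}$, so that $\iint\rho\le1$. Moyal's identity and the inequality of arithmetic and geometric means give
\begin{equation}\label{amgm}
B^{-2}|\langle f,h\rangle|^2\le\iint\rho^{1-z}(P_1P_2)^z\le1-2z+2z\iint\sqrt{\rho P_1P_2}.
\end{equation}
As $z\to0$, both $\cX f$ and $\cX h$ tend to $\cX\psi$ in $L^2$. Along a subsequence, $\rho\to P$ almost everywhere on $\{P_1P_2>0\}$. Since $\sqrt\rho$ is bounded in $L^2$, it converges weakly there, and the last integral tends to $\iint\sqrt{PP_1P_2}$. Now compare the terms of order $z$ in \eqref{fh} and \eqref{amgm}.\qed

Let $h_k$ be the normalized Hermite functions, so $h_0=\pi^{-1/4}e^{-x^2/2}$.

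\begin{prop}\label{P:osc}
Let $\psi(\tau,x)=\sum a_ke^{ik\tau}h_k(x)$ belong to $L^4(d\lambda)$, with $\sum|a_k|^2=1$. Then
\[
\int|\psi|^2\log|\psi|^2\,d\lambda\le-\tfrac12\log\pi e .
\]
If equality holds and $a_1=0$, then $|a_0|=1$.
\end{prop}

\pf The Fourier transform of $\psi_\tau=\psi(\tau,\cdot)$ is $\psi_{\tau-\pi/2}$. Averaging Proposition \ref{P:hirsch} over $\tau$ gives the inequality. In the case of equality, $|\cX\psi_\tau|^2$ is a product density for almost every $\tau$. The oscillator flow rotates the ambiguity function through the angle $\tau$ \cite[Chapter 4]{Fo89}. Thus $P=|\cX\psi_0|^2$ has independent coordinates in two orthonormal frames whose angle is not a multiple of $\pi/2$.

The Darmois--Skitovich theorem \cite{KLR} says that if two linear forms in independent variables are independent, and all their coefficients are nonzero, then the variables are Gaussian. So $P$ is Gaussian. Its two variances agree, because the rotated coordinates are uncorrelated. Since $P$ is even and $P(0,0)=1/2\pi$, it is the standard Gaussian density.

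Setting $y=0$, we see that the characteristic function of $|\psi_0|^2$ has squared modulus $e^{-\xi^2/2}$. The difference of two independent samples from $|\psi_0|^2$ thus has variance $1$, and $|\psi_0|^2$ has variance $\frac12$. The same is true of $|\hat\psi_0|^2$. Equality holds in Heisenberg's inequality, so $\psi_0=ce^{-x^2/2+\sqrt2\,\eta x}$ for some $c,\eta\in\C$. This means that $a_k=a_0\eta^k/\sqrt{k!}$, and $a_1=0$ forces $\eta=0$.\qed

\section{The Sharp Inequality for Large Mass}\label{S:large}

The basis \eqref{Ek} tends to that of the oscillator as $\mu\to\infty$. Indeed, $\sin^2\theta=(1+x^2/\mu)^{-1}$, and $k!\,\mu^{-k/2}C_k^\mu(y/\sqrt\mu)$ tends coefficientwise to the Hermite polynomial of degree $k$. Hence, for fixed $k$,
\begin{equation}\label{herm}
h_k^\mu\to h_k\ \text{ uniformly},\qquad|h_k^\mu(x)|\le\frac{C(k)}{1+x^2}\quad(\mu\ge k+2).
\end{equation}
We must also control the high modes. In this section we consider sequences along which $\mu\to\infty$, and we usually suppress the index of the sequence.

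\begin{prop}\label{P:limit}
Let $U\in\cH_\mu$ be a sequence of unit vectors with $\langle U,E_k\rangle\to a_k$ for each $k$, and put $\psi=\sum a_ke^{ik\tau}h_k$. Then $\psi\in L^4(d\lambda)$. If $\Psi(w,v)$ is continuous on $\C^2$ and is $O(1+|v|^3)$ for bounded $w$, then for every $R$,
\begin{equation}\label{avg}
\int_{|x|\le R}\Psi(AE_0,AU)\,d\lambda\to
\int_0^{2\pi}\frac{d\alpha}{2\pi}\int_{|x|\le R}\Psi\big(A(e^{i\alpha}h_0),A(e^{i\alpha}\psi)\big)\,d\lambda .
\end{equation}
\end{prop}

\pf We first show that
\begin{equation}\label{escape}
\mu\to\infty,\ k\to\infty\quad\Rightarrow\quad\int_{|x|\le R}(h_k^\mu)^2\,dx\to0,
\end{equation}
with no relation assumed between $\mu$ and $k$. In the variable $y=\sqrt\mu\,(\frac\pi2-\theta)$, Gegenbauer's equation for $h=h_k^\mu$ reads
\[
h''+Qh=(\mu-1)\tan^2(y/\sqrt\mu)\,h,\qquad Q=\frac{(\mu+k)^2-\mu(\mu-1)}\mu\ge2k .
\]
Fix $R'>R$. On $|y|\le R'$ the coefficient on the right is bounded and $dx/dy\to1$. Variation of constants and Gronwall's inequality give
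\[
h=a\big(\cos(\sqrt Q\,y+y_0)+O(Q^{-1/2})\big)
\]
there, for some $a$ and $y_0$. The masses of $h$ in $|y|\le R'$ and in $|x|\le R$ are $a^2(R'+o(1))$ and $a^2(R+o(1))$. The first is at most $1$, so the second is at most $R/R'+o(1)$. This proves \eqref{escape}.

By \eqref{herm}, \eqref{escape} and orthogonality in $\tau$, we have $e^{-i\mu\tau}U\to\psi$ in $L^2(|x|\le R)$. The sequence is bounded in $L^4(d\lambda)$ by \eqref{four}. So $\psi\in L^4$, and the local convergence holds in $L^3$ as well. On the left of \eqref{avg} we may therefore replace $E_0$ and $U$ by $e^{i\mu\tau}h_0$ and $e^{i\mu\tau}\psi$. The integrand is then a continuous periodic function of $\alpha=\mu\tau$, with an integrable majorant independent of $\alpha$. Approximate it by its Fej\'er means in $\alpha$ and apply the Riemann--Lebesgue lemma.\qed

For $0<\delta\le\frac12$ define
\[
\Phi_\delta(w)=\frac{|w|^{2+2\delta}-|w|^2}\delta,\qquad\cE(U)=\int\Phi_\delta(AU)\,d\lambda .
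\]
On unit vectors, maximizing $\cE$ is the same as maximizing the $L^{2+2\delta}$ norm of $AU$. From now on $\delta\to0$ along our sequences, at any rate. Then $\Phi_\delta\to\Phi_0=|w|^2\log|w|^2$ locally uniformly, and $|\Phi_\delta|\le C(|w|+|w|^3)$. The mean of $\Phi_0(A(e^{i\alpha}w))$ over $\alpha$ is $\Phi_0(w)+\kappa|w|^2$, where $\kappa=0$ in the complex case and $\kappa=1-\log2$ in the real case. By \eqref{herm},
\[
\cE(E_0)\to e_*\equiv\kappa-\tfrac12\log\pi e,\qquad\beta_\mu\to\beta,
\]
where $\beta=(2\pi)^{-1/2}$ in the complex case and $\beta=\frac32(2\pi)^{-1/2}$ in the real case. The product $\beta e^{-e_*}$ equals $\sqrt{e/2}$ and $3/\sqrt{2e}$, respectively. In both cases
\begin{equation}\label{gap}
\beta e^{-e_*}<\frac43 .
\end{equation}

\begin{prop}\label{P:compact}
Let $\mu\to\infty$ and $\delta\to0$, and let $U\in\cH_\mu$ be unit vectors with $\liminf\cE(U)\ge e_*$. Then $M(U)\to1$ and $\cE(U)\to e_*$.
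\end{prop}

\pf It suffices to prove this along a subsequence of any given subsequence. We may assume that $U$ is centered and that its coefficients converge to numbers $a_k$. Thus $M(U)\to a_0$ and $a_1=0$. Let $\psi$ be as in Proposition \ref{P:limit}, and put
\[
a=\sum|a_k|^2,\qquad b=1-a .
\]
For a set $\Omega$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_\Omega\Phi_\delta(AU)\,d\lambda\le I_2\,\frac{(I_4/I_2)^\delta-1}\delta,\qquad
I_j=\int_\Omega|AU|^j\,d\lambda .
\end{equation}
Take $\Omega$ to be the whole cylinder and use \eqref{four}. In the limit, $e_*\le\log\big(\beta(\frac12+a_0^2)\big)$. By \eqref{gap}, $a_0^2>\frac14$, and hence
\begin{equation}\label{bsmall}
b<\frac34 .
\end{equation}

Now divide the cylinder at $|x|=R$. On the inner part, the $L^4$ bound allows us to replace $\Phi_\delta$ by $\Phi_0$, so \eqref{avg} gives
\[
\int_{|x|\le R}\Phi_\delta(AU)\,d\lambda\to\int_{|x|\le R}\big(\Phi_0(\psi)+\kappa|\psi|^2\big)\,d\lambda .
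\]
As $R\to\infty$ this tends to $\int\Phi_0(\psi)\,d\lambda+\kappa a$, because the positive part of $\Phi_0(\psi)$ is integrable.

On the outer part, $\lim_{R\to\infty}\lim I_2=b$. To estimate $I_4$, remove the modes $k\le k_0$ from $U$ and apply \eqref{four} to the remainder:
\[
\limsup I_4^{1/4}\le\beta^{1/4}\Big(1-\sum_{k\le k_0}|a_k|^2\Big)^{1/2}
+\sqrt2\sum_{k\le k_0}\|h_k\|_{L^4(|x|>R)} .
\]
Letting $R\to\infty$ and then $k_0\to\infty$ gives $\lim_{R\to\infty}\limsup I_4\le\beta b^2$. By \eqref{holder}, the outer part contributes at most $b\log(\beta b)$ in the limit, where $0\log0=0$.

Adding the two parts and applying Proposition \ref{P:osc} to $\psi/\sqrt a$, we obtain
\begin{align*}
e_*\le\limsup\cE(U)&\le\int\Phi_0(\psi)\,d\lambda+\kappa a+b\log(\beta b)\\
&\le e_*+a\log a+b\log\big(b\,\beta e^{-e_*}\big).
\end{align*}
If $b>0$, the last term is negative by \eqref{gap} and \eqref{bsmall}, which is impossible. So $b=0$ and equality holds throughout. Since $a_1=0$, Proposition \ref{P:osc} gives $a_0=1$.\qed

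This determines the best constant asymptotically. We now show that there is no error at all once $\mu$ is large.

\begin{thm}\label{T:mass}
There are absolute constants $\mu_0,\delta_0,c>0$ such that every unit vector $U\in\cH_\mu$, $\mu\ge\mu_0$, satisfies
\begin{equation}\label{sharp}
\int|AU|^{2+2\delta}d\lambda\le\int|AE_0|^{2+2\delta}d\lambda-c\,\delta\,\big(1-M(U)^2\big).
\end{equation}
In the complex case this holds for all $0<\delta\le\delta_0$. In the real case it holds for integer $\mu$ and $\delta=1/\mu$.
\end{thm}

\pf If not, there are $\mu\to\infty$, $\delta\to0$ and centered unit vectors $U$, indexed by $j\to\infty$, with
\begin{equation}\label{contra}
\cE(U)-\cE(E_0)>-\frac1j\,\big(1-M(U)^2\big).
\end{equation}
In particular $U\ne E_0$. By Proposition \ref{P:compact}, $\cE(U)\to e_*$ and
\[
\sqrt{1+\varepsilon^2}\;U=E_0+\varepsilon V,\qquad 0<\varepsilon\to0,
\]
where $V$ is a unit vector containing only modes $k\ge2$. Homogeneity gives
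\begin{align}
\cE(E_0+\varepsilon V)&=(1+\varepsilon^2)^{1+\delta}\cE(U)+\frac{(1+\varepsilon^2)^{1+\delta}-(1+\varepsilon^2)}\delta\notag\\
&=\cE(U)+\varepsilon^2\big(e_*+1+o(1)\big).\label{homog}
\end{align}
We estimate the left side by Taylor's formula.

The linear term is a combination of $\re\int\overline{AE_0}\,AV\,d\lambda$, which is zero, and
\[
\re\int|AE_0|^{2\delta}\,\overline{AE_0}\,AV\,d\lambda .
\]
In the complex case this vanishes upon integration in $\tau$. In the real case $\delta=1/\mu$, so $|AE_0|^{2\delta}AE_0$ is a function of $\tau$ times $\sin^{\mu+2}\theta$. The term then vanishes upon integration in $x$, because $\int_0^\pi C_k^\mu(\cos\theta)\sin^{2\mu}\theta\,d\theta=0$ for $k\ge1$. Hence
\begin{equation}\label{taylor}
D\equiv\frac{\cE(E_0+\varepsilon V)-\cE(E_0)}{\varepsilon^2}
=\int\!\!\int_0^12(1-y)\,H_\delta(AE_0+y\varepsilon AV,AV)\,dy\,d\lambda,
\end{equation}
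where $H_\delta$ is half the Hessian of $\Phi_\delta$:
\[
H_\delta(w,v)=\frac{(1+\delta)|w|^{2\delta}-1}\delta\,|v|^2+2(1+\delta)|w|^{2\delta-2}(\re\bar wv)^2 .
\]
For $w\ne0$ its limit is $H_0(w,v)=(\log|w|^2+1)|v|^2+2|w|^{-2}(\re\bar wv)^2$.

The singularity at $w=0$ has a favorable sign, since
\begin{equation}\label{Hbound}
H_\delta(w,v)\le\Big(\frac{|w|^{2\delta}-1}\delta+(3+2\delta)|w|^{2\delta}\Big)|v|^2\le C(1+|w|)|v|^2 .
\end{equation}
Fix $L>0$ and put $H_\delta^L=\max\{H_\delta,-L|v|^2\}$. By \eqref{Hbound}, this equals $-L|v|^2$ whenever $|w|$ and $\delta$ are smaller than a constant depending on $L$. So $H_0^L$ is continuous, and $H_\delta^L\to H_0^L$ uniformly for bounded $w$ and $|v|=1$.

On the set $\Omega=\{|V|>\varepsilon^{-1/2}\}$, the $L^4$ bound gives
\[
\int_\Omega\big(|V|^2+|V|^3\big)\,d\lambda\le2\varepsilon^{1/2}\int|V|^4d\lambda\to0 .
\]
By \eqref{Hbound}, this set contributes at most $o(1)$ to \eqref{taylor}. Off $\Omega$, we have $\varepsilon V\to0$ uniformly. It follows that
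\[
D\le\int H_0^L(AE_0,AV)\,d\lambda+o(1).
\]
Pass to a subsequence along which the coefficients of $V$ converge, and let $\psi=\sum_{k\ge2}b_ke^{ik\tau}h_k$ be the resulting limit. By \eqref{herm}, the function $H_0^L(AE_0,AV)+L|AV|^2$ vanishes outside a fixed strip $|x|\le R$. So \eqref{avg} applies to it, and
\begin{equation}\label{DL}
\limsup D\le-L\big(1-\|\psi\|^2\big)+
\int_0^{2\pi}\frac{d\alpha}{2\pi}\int H_0^L\big(A(e^{i\alpha}h_0),A(e^{i\alpha}\psi)\big)\,d\lambda .
\end{equation}
Let $L\to\infty$. The integrand decreases and is bounded above by $C|\psi|^2$. If $\|\psi\|<1$, the right side tends to $-\infty$.

Suppose that $\|\psi\|=1$. The mean of $\psi^2$ in $\tau$ is zero, and the mean of $\log(2\cos^2\alpha)$ is $-\log2$. In both cases, therefore, the mean of $H_0$ over $\tau$ and $\alpha$ is
\[
\big(\log h_0^2+2+\kappa\big)\sum_k|b_k|^2h_k^2 .
\]
Since $\int h_k^2\log h_0^2\,dx=-\frac12\log\pi e-k$, the right side of \eqref{DL} tends to
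\[
\sum_{k\ge2}|b_k|^2(e_*+2-k)\le e_* .
\]

Thus $\limsup D\le e_*$ in every case. By \eqref{homog},
\[
\cE(U)-\cE(E_0)\le-\varepsilon^2(1-o(1)).
\]
As $1-M(U)^2\le\varepsilon^2$, this contradicts \eqref{contra}.\qed

\section{Extension to Waves in $n$ Space Dimensions}\label{S:waves}

Let $Y_{lm}$ be a real orthonormal basis of $L^2(d\sigma)$ consisting of spherical harmonics, with $l$ the degree. The Hankel transform expresses a half wave $u=e^{it\sqrt{-\Delta}}f$ as
\begin{equation}\label{sep}
r^\nu u(r\sigma,t)=\sum_{l,m}U_{lm}(t,r)\,Y_{lm}(\sigma),\qquad
\|f\|^2=\omega_n\sum_{l,m}[g_{lm}]^2,
\end{equation}
where $U_{lm}$ has the form \eqref{hankel} with $\mu=\nu+l$ and profile $g_{lm}$. The conformal exponent is exactly the one for which
\[
|u|^p\,r^{n-1}=|r^\nu u|^p\,r^{-2}.
\]
Moreover, $p=2+2\delta$ with $\delta=1/\nu$. So for large $n$, Theorem \ref{T:mass} applies to all the harmonics at once. When $l=0$, the coherent states are multiples of $r^\nu\phi_{s,t_0}$.

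Write $\|U\|_p$ for the norm on the half-plane with measure $dr\,dt/r^2$, and let
\[
I(a)=\int_0^\pi\sin^{2a-1}\theta\,d\theta=\frac{\sqrt\pi\,\Gamma(a)}{\Gamma(a+\frac12)} .
\]
Then $\|K_{1,0}\|_p^p=\pi I(\frac{\mu p-1}2)$ and $\|K_{1,0}\|_2^2=\pi I(\mu-\frac12)$. By \eqref{iso}, the complex case of Theorem \ref{T:mass} yields
\begin{equation}\label{Cmu}
\|U\|_p^2\le G_\mu\,[g]^2,\qquad
G_\mu=\frac{\big(\pi I(\frac{\mu p-1}2)\big)^{2/p}}{\mu\,I(\mu+\frac12)},
\end{equation}
with equality exactly for multiples of coherent states. Since $I(\nu+\frac12)=\omega_{n+1}/\omega_n$, we have
\begin{equation}\label{GS}
\omega_n^{2/p-1}G_\nu=S_n^2 .
\end{equation}

To sum over the harmonics we use Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L83}, in the dual form given by Beckner \cite{B93}. For $2\le q<\infty$ and $Y=\sum y_{lm}Y_{lm}$ on the sphere of dimension $2\nu$, it states that
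\begin{equation}\label{beckner}
\Big(\int|Y|^qd\sigma\Big)^{2/q}\le\sum\Lambda_l(q)\,|y_{lm}|^2,
\end{equation}
where
\[
\Lambda_0=1,\qquad\frac{\Lambda_{l+1}(q)}{\Lambda_l(q)}=\frac{l+2\nu-2\nu/q}{l+2\nu/q}.
\]
The growth of $\Lambda_l$ must be offset by the decay of $G_{\nu+l}$.

\begin{prop}\label{P:decay}
If $\nu\ge3$ and $q=2+2/n$, then $\Lambda_l(q)\,G_{\nu+l}$ is strictly decreasing in $l$.
\end{prop}

\pf Put $\mu=\nu+l$ and $\varrho=2/p=\nu/(\nu+1)$. Then $\Lambda_{l+1}/\Lambda_l=(\mu+\frac\varrho2)/(\mu-\frac\varrho2)$. The function $\Gamma'/\Gamma$ is concave and increases by $1/a$ from $a$ to $a+1$, so $(\log I)'(a)\le-1/(2a)$. The ratio $X$ of two consecutive terms therefore satisfies
\[
X\le\frac{\mu+\frac\varrho2}{\mu-\frac\varrho2}\cdot\frac\mu{\mu+\frac12}\cdot
\Big(\frac{\mu-\frac\varrho2}{\mu+1-\frac\varrho2}\Big)^{\varrho/2}.
\]
For $0<a<b$ we have $2(b-a)/(a+b)\le\log(b/a)\le(b-a)/\sqrt{ab}$. Applied to the three factors, this gives
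\[
\log X\le\Big(\frac\varrho\mu+\frac1{4\mu^3}\Big)-\Big(\frac1{2\mu}-\frac1{8\mu^2}\Big)
-\Big(\frac\varrho{2\mu}-\frac{1-\varrho}{4\mu^2}\Big).
\]
Since $\mu\ge\nu$ and $1-\varrho=1/(\nu+1)$,
\[
(\nu+1)\,\mu\log X\le-\frac12+\frac{\nu+1}{8\nu}+\frac1{4\nu}+\frac{\nu+1}{4\nu^2}.
\]
The right side decreases in $\nu$ and is negative at $\nu=3$.\qed

\begin{thm}\label{T:half}
There is an $n_0$ such that for $n\ge n_0$, $2\le q\le2+2/n$ and every $f\in\dot H^{1/2}(\R^n)$, the half wave $u=e^{it\sqrt{-\Delta}}f$ satisfies
\[
\|u\|_{p,q}\le S_n\|f\| .
\]
Equality holds if and only if $u=c\,\phi_{s,t_0}$ for some $c\in\C$, $s>0$ and $t_0\in\R$. In particular, $S_n$ is the best constant in the Strichartz inequality for radial half waves.
\end{thm}

\pf Apply \eqref{beckner} at each point $(t,r)$, then the triangle inequality in $L^{p/2}$, and then \eqref{Cmu}:
\begin{equation}\label{chain}
\omega_n^{-2/p}\|u\|_{p,q}^2\le\Big\|\sum\Lambda_l|U_{lm}|^2\Big\|_{p/2}
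\le\sum\Lambda_l\|U_{lm}\|_p^2\le\sum\Lambda_lG_{\nu+l}\,[g_{lm}]^2 .
\end{equation}
The numbers $\Lambda_l(q)$ increase with $q$. By Proposition \ref{P:decay}, $\Lambda_lG_{\nu+l}<G_\nu$ for $l\ge1$. The inequality now follows from \eqref{sep} and \eqref{GS}. Equality requires that only $l=0$ be present and that $r^\nu u$ be a multiple of a coherent state. Conversely, these conditions make every step an equality.\qed

Now let $u$ be a real solution of the wave equation with Cauchy data $(f_0,f_1)\in\dot H^{1/2}\times\dot H^{-1/2}$. Then $u=\re e^{it\sqrt{-\Delta}}f$ with $f=f_0-i(-\Delta)^{-1/2}f_1$, and
\[
\|f\|^2=\|f_0\|_{\dot H^{1/2}}^2+\|f_1\|_{\dot H^{-1/2}}^2 .
\]
Put $\chi_p=\big(\frac1{2\pi}\int_0^{2\pi}|\cos\alpha|^pd\alpha\big)^{1/p}$.

\begin{thm}\label{T:full}
For each $b\in[0,2)$ there is an $n_1$ such that for odd $n\ge n_1$ and $2\le q\le2+b/n$, every such solution satisfies
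\[
\|u\|_{p,q}\le\chi_pS_n\big(\|f_0\|_{\dot H^{1/2}}^2+\|f_1\|_{\dot H^{-1/2}}^2\big)^{1/2}.
\]
Equality holds if and only if $u=\re(c\,\phi_{s,t_0})$ for some $c\in\C$, $s>0$ and $t_0\in\R$. In particular, $\chi_pS_n$ is the best constant in the Strichartz inequality for real radial waves in all sufficiently large odd dimensions.
\end{thm}

\pf Since $n$ is odd, all the numbers $\mu=\nu+l$ are integers, and $\|\re E_0\|_p=\chi_p\|E_0\|_p$. The first two steps of \eqref{chain} hold with $\re U_{lm}$ in place of $U_{lm}$.

For $l=0$ we have $\delta=1/\mu$. The real case of Theorem \ref{T:mass} gives $\|\re U\|_p^2\le\chi_p^2G_\nu[g]^2$, with equality exactly for multiples of coherent states.

For $l\ge1$ an asymptotic bound is enough. Proposition \ref{P:compact} implies that $\limsup\cE(U)\le e_*$ along \textsl{every} sequence of unit vectors with $\mu\to\infty$ and $\delta\to0$. Since $\int|AU|^pd\lambda=1+\delta\,\cE(U)$ and $\cE(E_0)\to e_*$, it follows that
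\[
\|\re U_{lm}\|_p^2\le\big(1+o(1/n)\big)\,\chi_p^2\,G_{\nu+l}\,[g_{lm}]^2,
\]
uniformly in $l$ and in the data. Each ratio $\Lambda_{l+1}/\Lambda_l$ increases with $q$, and $\Lambda_1(q)=q-1$. Hence Proposition \ref{P:decay} gives
\[
\Lambda_l(q)\,G_{\nu+l}\le\frac{n+b}{n+2}\,G_\nu\qquad(l\ge1).
\]
For large $n$, the product of $(n+b)/(n+2)$ and $1+o(1/n)$ is less than $1$. The proof ends as before.\qed

We close with three remarks.

\begin{itemize}
\item
The radial inequalities are stable, with control of the dependence on the dimension. Let $f$ be radial with $\|f\|=1$, and let $d(f)$ be its distance from the multiples of the initial values of the waves \eqref{phi}. Then \eqref{sharp} gives, for large $n$ and an absolute constant $c'>0$,
\[
\big\|e^{it\sqrt{-\Delta}}f\big\|_{L^p(\R^{n+1})}^p\le S_n^p\Big(1-\frac{c'}n\,d(f)^2\Big).
\]
For odd $n$ the same holds for the real part, with $\chi_pS_n$ in place of $S_n$.

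\item
In the complex case of Theorem \ref{T:mass}, the exponent is independent of the mass. So for large $n$ and \textsl{every} $0<\delta\le\delta_0$, the same potentials maximize
\[
\int|u|^{2+2\delta}\,|\mathbf x|^{(n-1)\delta-2}\,d\mathbf x\,dt
\]
among radial half waves with $\|f\|=1$.

\item
The restriction on $q$ enters only through \eqref{beckner}, which is applied at each point $(t,r)$ separately. It makes no use of the way the relative phases of the harmonics change in time. The range $2+2/n<q\le p$ is not settled here.
\end{itemize}

\end{document}
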